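\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Pj}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\T}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
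\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\dd}{\mathrm d}
\newcommand{\boxt}{\boxtimes}

\title[Liouvillian abelian relations over differential fields]
{Liouvillian abelian relations over arbitrary differential fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Web geometry, abelian relations, Liouvillian functions,
differential Galois theory, contact loci}
\subjclass[2020]{Primary 53A60; Secondary 12H05, 14C21}

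\begin{document}

\begin{abstract}
We prove that the abelian relations of a codimension-one web are
Liouvillian over any differential field of definition having transcendence
degree at most eight over the function field of a projective manifold, and
that eight is optimal. Over an arbitrary differential field, we describe
how non-Liouvillian abelian relations arise, and we bound their number
sharply in terms of the number of foliations, the rank, and the
transcendence degree.
\end{abstract}

\maketitle

\section{Introduction}

The transcendental functions which appear in the classical addition
formulas are all obtained by integration. This is so for the logarithm and
the arctangent, for the abelian integrals of Abel's theorem, and for the
dilogarithm of the five-term equation. Each of these formulas is an identity
\begin{equation}
\label{eq:intro}
   \lambda_1+\cdots+\lambda_k=0
\end{equation}
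in which $\lambda_i$ is a function of a single argument $x_i$, the arguments
being given functions of several variables. The level sets of the $x_i$
are the leaves of foliations $\F_i$, which form a \emph{web}
$\W=\F_1\boxt\cdots\boxt\F_k$. The identity \eqref{eq:intro} is a
\emph{functional abelian relation} of $\W$, and its differential is an
\emph{abelian relation}. The dimension $\rank(\W)$ of the space of abelian
relations is at most $\binom{k-1}{2}$; see \cite{BB,PP}.

The examples suggest that one can always pass from a web to its abelian
relations by algebraic operations, quadratures and exponentials. Mar\'in,
Pereira and Pirio conjectured this in \cite[Conjecture~5.1]{MPP}: if $\W$ is
defined over a differential field $K$, its abelian relations should be
defined over a \emph{Liouvillian} extension of $K$. They proved it in the
presence of a transverse infinitesimal automorphism defined over $K$. More
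generally, \cite[Problem~1]{PP} asks for a description of the field of
definition of the abelian relations. Fazoli and Pereira
\cite[Theorem~1.1]{FP} recently proved the conjecture when $K$ is the
function field of a projective manifold, and left open the case of other
differential fields. This paper treats that case.

Let $X$ be a smooth complex projective variety of dimension $n\geq2$, let
$x\in X$, and let $K$ be a differential field of meromorphic germs at $x$
containing $\C(X)$. Let $\W$ be a germ at $x$ of a smooth codimension-one
$k$-web defined over $K$. This setting covers every germ of a smooth web
and every differential field of germs over which it is defined: take
$X=\Pj^n$ and adjoin the coordinates, which is a Liouvillian extension.

\begin{theorem}
\label{thm:main}
Suppose that $K$ has transcendence degree at most $8$ over $\C(X)$ or, more
generally, over a Liouvillian extension of $\C(X)$. Then every abelian
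relation of $\W$ is defined over a Liouvillian extension of $K$. For every
$X$ and every $k\geq4$, this conclusion fails for some $k$-web defined over
a field of transcendence degree $9$ over $\C(X)$.
\end{theorem}

The theorem of Fazoli and Pereira is the case $K=\C(X)$. Since the
conjecture does not hold for all fields, one wants the statement that
replaces it. We call \emph{defect} of $\W$ over $K$ the codimension $\delta$
of the space of Liouvillian abelian relations in the space of all abelian
relations. The next two theorems make no assumption on $K$.

There is a tautological way of producing abelian relations. Start with a web
in dimension $n+\delta$, form $\delta$ sums of first integrals of its
foliations, and restrict the web to the submanifold where these sums vanish.
The first integrals are arbitrary, so there is no reason for the resulting
relations to be Liouvillian. We show that this is the only obstruction to
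the conjecture.

\begin{theorem}
\label{thm:structure}
Let $\delta$ be the defect of $\W$ over $K$, and let $z_0$ be a general
point near $x$. There is a germ of a smooth $k$-web
$\widetilde\F_1\boxt\cdots\boxt\widetilde\F_k$ on
$(X\times\C^\delta,(z_0,0))$ which induces $\W$ on $X\times\{0\}$ and has the
following property. Given a functional abelian relation \eqref{eq:intro} of
$\W$, extend each $\lambda_i$ to a first integral $\tilde\lambda_i$ of
$\widetilde\F_i$. Then $\tilde\lambda_1+\cdots+\tilde\lambda_k$ is a linear
form on $\C^\delta$, and it is zero if and only if the relation is
Liouvillian over $K$.

In particular, every abelian relation whose components all vanish at a
general point is Liouvillian over $K$.
\end{theorem}

This description leads to optimal bounds for the defect.

\begin{theorem}
\label{thm:bounds}
If the defect $\delta$ of $\W$ over $K$ is not zero, then
$2\leq\delta\leq k-2$ and
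\begin{equation}
\label{eq:bounds}
   \rank(\W)\leq\delta+\binom{k-\delta-1}{2},
   \qquad
   \trdeg\bigl(K/\C(X)\bigr)\geq3\delta+3.
\end{equation}
Conversely, for every $X$ and all integers $k,\delta$ with
$2\leq\delta\leq k-2$, there are a field $K$ and a $k$-web of defect $\delta$
over $K$ for which both inequalities in \eqref{eq:bounds} are equalities.
\end{theorem}

For $k\geq4$, the conjecture therefore holds over every field for $k$-webs
of rank greater than $\binom{k-3}{2}+2$, and this threshold cannot be
lowered. On surfaces, this covers the $2k-7$ largest values of the rank.

The proofs do not use the main theorem of \cite{FP}, but they share one idea
with it: differential equations attached to two distinct foliations are
independent, compare \cite[Section~8.3]{FP}. We express this in terms of
derivations of a differentially closed field, in the spirit of Ax \cite{Ax}
and of nonlinear differential Galois theory \cite{Malgrange,BCFN}. We pass
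from two foliations to $k$ by the commutator argument behind the
Goursat--Kolchin--Ribet lemma \cite{Kolchin68,Ribet}. The other main
ingredient is a dimension estimate for sums of $\SL_2$-orbits. Its proof
uses contact loci, as in the study of secant varieties initiated by
Terracini; see \cite{CC}.

\subsection*{Structure of the paper}
Section~\ref{sec:galois} encodes the abelian relations by $k$ curves in a
vector space, on which a differential Galois group acts.
Sections~\ref{sec:derivations} and~\ref{sec:deformations} show that the
perfect part of this group can move each curve separately without
destroying the relations. Section~\ref{sec:orbits}, which is independent of
the preceding ones, contains the estimate for sums of orbits. These results
are combined in Section~\ref{sec:structure} to prove
Theorem~\ref{thm:structure}. Section~\ref{sec:trdeg} bounds the
transcendence degree. Section~\ref{sec:proof} constructs the extremal webs
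and completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:bounds}.

\section{Abelian relations and their Galois algebra}
\label{sec:galois}

\subsection{Liouvillian functions}
Let $\M$ be the field of meromorphic germs at $x$. We fix
$z_1,\ldots,z_n\in\C(X)$ forming a system of coordinates centred at $x$, and
equip $\M$ with the derivations $\partial/\partial z_a$. For
Picard--Vessiot theory with several derivations we refer to
\cite[Chapter~VI]{Kolchin73} and \cite[Appendix~D]{vdPS}.

\begin{definition}
An extension of $K$ inside $\M$ is \emph{Liouvillian} if it is reached by a
finite tower of differential fields, each step of which adjoins an algebraic
element, a primitive of a closed one-form, or the exponential of such a
primitive. A germ is \emph{Liouvillian over $K$} if it belongs to such an
extension.
\end{definition}

This property of a germ does not change when $K$ is replaced by a
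Liouvillian extension, for instance a finite one.

Let $L\subset\M$ be a Picard--Vessiot extension of $K$, with Galois group
$G$. The Lie algebra $\fg$ of $G$ consists of the $K$-derivations of $L$
which commute with the $\partial/\partial z_a$. Let $G_\infty$ be the last
term of the derived series of the identity component of $G$. Its Lie algebra
$\fp$ is perfect, and is the smallest ideal of $\fg$ with solvable quotient.

\begin{lemma}
\label{lem:criterion}
An element of $L$ is Liouvillian over $K$ if and only if it is annihilated
by $\fp$.
\end{lemma}

\begin{proof}
The fixed field of $G_\infty$ is a Picard--Vessiot extension whose group has
solvable identity component, so it is Liouvillian. Conversely, let
$K=K_0\subset\cdots\subset K_m$ be a Liouvillian tower and let
$G_j\subset G$ be the Galois group of $LK_j/K_j$. Each step of the tower is
finite, or is Picard--Vessiot with abelian group. Hence $G_{j+1}$ has finite
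index in $G_j$ or contains its commutator subgroup. It follows that
$G_\infty\subset G_m$, and $G_m$ fixes $L\cap K_m$.
\end{proof}

Fix a Levi decomposition $\fg=\fs\oplus\fr$, with $\fs$ semisimple and $\fr$
the radical. A finite-dimensional $\fs$-module $E$ splits as
$E^0\oplus E^+$, where $E^0$ is the space of invariants and $E^+=\fs E$.

\begin{lemma}
\label{lem:perfect}
The algebra $\fp$ is spanned by the subalgebras of $\fg$ isomorphic to
$\fsl_2$. As a Lie algebra, it is generated by $\fg^+$.
\end{lemma}

\begin{proof}
The span of these subalgebras is stable under automorphisms of $\fg$. The
subalgebra generated by $\fg^+$ is normalized by $\fg^0$ and by $\fg^+$.
Thus both are ideals. They contain $\fs$, and hence $\fp$. On the other
hand, $\fp$ contains every perfect subalgebra of $\fg$, and therefore also
$[\fs,\fg]=\fg^+$.
\end{proof}

\subsection{The curves of a web}
As in \cite{FP}, a web $\W=\F_1\boxt\cdots\boxt\F_k$, with $k\geq2$, is
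\emph{smooth} if its foliations are regular and pairwise transverse. It is
\emph{defined over $K$} if it is given by a symmetric $k$-form with
coefficients in $K$.

\begin{convention}
After a finite extension of $K$, we assume that each $\F_i$ is defined by a
one-form $\omega_i$ with coefficients in $K$. This affects neither the
defect nor the transcendence degree.
\end{convention}

Let $\Sol$ be the space of functional abelian relations
$\lambda=(\lambda_1,\ldots,\lambda_k)$ at $x$. Its quotient by the constant
relations is the space of abelian relations. A germ is Liouvillian exactly
when its differential is, so the defect is also the codimension of the
Liouvillian relations in $\Sol$. The relations of a smooth web form a local
system of finite rank; see \cite[Chapter~2]{PP} and \cite[Section~3.2]{FP}.
We fix a polydisc $B$ around $x$ on which $\W$ is smooth, so that all the
elements of $\Sol$ are holomorphic on $B$.

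The space $\Sol$ is defined by the linear system
\[
   \dd\lambda_i\wedge\omega_i=0,\qquad \lambda_1+\cdots+\lambda_k=0,
\]
whose coefficients lie in $K$. Its symbol of order $j$ is the space of
linear relations among $\omega_1^j,\ldots,\omega_k^j$, which is zero for
$j\geq k-1$. The system is therefore equivalent to an integrable connection
over $K$; compare \cite{Henaut}. This connection has a full set of solutions
near a general point, and hence at $x$, because the relations form a local
system. From now on, $L$ denotes the differential field generated over $K$
by the components of the elements of $\Sol$. It is a Picard--Vessiot
extension of $K$, and $\fg$ acts faithfully on $\Sol$.

\begin{definition}
Set $V=\Sol^*$. The \emph{$i$-th curve} of $\W$ is the map $u_i:B\to V$
given by $\langle\lambda,u_i(z)\rangle=\lambda_i(z)$.
\end{definition}

These are the curves of the classical interpretation of abelian relations by
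translation manifolds \cite{BB}. The map $u_i$ is constant on the leaves of
$\F_i$, the values of all the $u_i$ span $V$, and
\[
   u_1+\cdots+u_k=0.
\]
We let $\fg$ and $G$ act on $V$ by transposition. With this convention,
$\xi u_i$ is also the result of applying the derivation $\xi\in\fg$ to the
coordinates of $u_i$. Transposition reverses products, which is harmless,
since only the images in $\mathfrak{gl}(V)$ and $\GL(V)$ will matter. By
Lemma~\ref{lem:criterion}, the Liouvillian relations form the annihilator of
$\fp V$. Thus
\begin{equation}
\label{eq:defect}
   \delta=\dim\fp V.
\end{equation}

\section{Derivations of a differential closure}
\label{sec:derivations}

Let $\U$ be a differential closure of $\M$; see \cite{Kolchin74,McGrail}. We
use two of its properties. Its field of constants is $\C$. Moreover, a
finite system of algebraic differential equations over $\U$ which has a
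solution in some differential field extension has a solution in $\U$.

\subsection{Extension of derivations}
Let $\Theta=\bigoplus_a\U\,\partial/\partial z_a$, and consider the Lie
algebra
\[
   \fD=\{D\in\Der_\C(\U)\mid[D,\Theta]\subset\Theta\}.
\]
It contains $\Theta$ as an ideal. We call $w_1,\ldots,w_n\in\M$
\emph{coordinates} if $\dd w_1\wedge\cdots\wedge\dd w_n\not\equiv0$. The
derivations $\partial/\partial w_a$ then form a commuting basis of $\Theta$,
and every $\C$-derivation commuting with them belongs to $\fD$. Conversely,
an element of $\fD$ is congruent modulo $\Theta$ to one, say $D$, which
annihilates the $w_a$. Then $[D,\partial/\partial w_a]=0$, because this
element of $\Theta$ annihilates all the coordinates.

The following lemma is essentially due to Kolchin
\cite[Chapter~0]{Kolchin85}. We include a proof.

\begin{lemma}
\label{lem:extension}
Let $w_1,\ldots,w_n$ be coordinates, and let $E\supset\C$ be a subfield of
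$\U$ stable under the $\partial/\partial w_a$. Every $\C$-derivation
$E\to\U$ commuting with the $\partial/\partial w_a$ extends to an element of
$\fD$.
\end{lemma}

\begin{proof}
Let $R$ be the ring of linear differential operators over $\U$. Let each
$\partial=\partial/\partial w_a$ act on K\"ahler differentials by
$\partial(f\,dg)=\partial f\,dg+f\,d(\partial g)$. Then
$\U\otimes_E\Omega_{E/\C}$ is an $R$-submodule of $\Omega_{\U/\C}$, and the
derivations commuting with the $\partial/\partial w_a$ correspond to
$R$-linear maps from these modules to $\U$. So it is enough to show that
$\U$ is an injective $R$-module.

We apply Baer's criterion. Let $I\subset R$ be a left ideal and let
$\phi:I\to\U$ be $R$-linear. The pushout $N$ of $\phi$ and of $I\subset R$
contains $\U$, as well as an element $y$ with $\ell y=\phi(\ell)$ for all
$\ell\in I$. In $\Sym_\U N$, identify the element $1\in\U\subset N$ with the
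unit. The quotient is a polynomial ring over $\U$, and its fraction field is
a differential extension of $\U$ in which the equations $\ell y=\phi(\ell)$
have a solution. Since $I$ is finitely generated, they have a solution in
$\U$.
\end{proof}

\begin{remark}
\label{rmk:restriction}
By the lemma, every element of $\fg$ extends to an element of $\fD$.
Conversely, if $D\in\fD$ vanishes on $K$, then $D$ commutes with the
$\partial/\partial z_a$ and preserves the solution space of every linear
system over $K$. Hence $D(L)\subset L$ and $D|_L\in\fg$.
\end{remark}

\subsection{Independence of the foliations}
Choose a nonconstant holomorphic first integral $x_i$ of $\F_i$ on $B$,
shrinking $B$ if necessary, and set
\[
   \U_i=\{f\in\U\mid\dd f\wedge\dd x_i=0\}.
\]
For $f\in\U_i$ we write $\dd f=f'\dd x_i$. Since $\dd^2=0$, the map
$f\mapsto f'$ is a derivation of $\U_i$. Its field of constants is $\C$. For
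$D\in\fD$ and $f\in\U_i$, define
\[
   \rho_i(D)f=Df-D(x_i)f'.
\]
This is the variation of $f$ regarded as a function of $x_i$.

\begin{lemma}
\label{lem:rho}
The map $\rho_i$ is a Lie algebra homomorphism $\fD\to\Der_\C(\U_i)$ which
vanishes on $\Theta$. Each $\rho_i(D)$ annihilates $x_i$ and commutes with
$f\mapsto f'$.
\end{lemma}

\begin{proof}
Clearly $\rho_i(\Theta)=0$. Choose coordinates with $w_1=x_i$. The
subalgebra of those $D\in\fD$ which annihilate the $w_a$ maps onto
$\fD/\Theta$. Such a $D$ commutes with the $\partial/\partial w_a$, so it
preserves $\U_i$, and $\rho_i(D)$ is its restriction to $\U_i$.
\end{proof}

\begin{proposition}
\label{prop:independence}
Let $D\in\fD$ be a sum of iterated brackets of $k-1$ elements of $\fD$. For
every $i$ there is $D^{(i)}\in\fD$ such that
\[
   \rho_i(D^{(i)})=\rho_i(D),
   \qquad
   \rho_j(D^{(i)})=0\quad(j\neq i).
\]
\end{proposition}

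\begin{proof}
We first show that $\rho_i(\ker\rho_j)=\rho_i(\fD)$ for $j\neq i$. Choose
coordinates with $w_1=x_i$ and $w_2=x_j$. Elements of $\U_i$ which are
linearly independent over $\C$ have nonzero Wronskian with respect to
$\partial/\partial w_1$, and this derivation vanishes on $\U_j$. Thus $\U_i$
and $\U_j$ are linearly disjoint over $\C$. Given $D_0\in\fD$, there is
therefore a derivation of the compositum $\U_i\U_j$ equal to $\rho_i(D_0)$
on $\U_i$ and to zero on $\U_j$. It commutes with the
$\partial/\partial w_a$ and annihilates $x_i$ and $x_j$. By
Lemma~\ref{lem:extension} it extends to an element of $\ker\rho_j$, whose
image under $\rho_i$ is $\rho_i(D_0)$.

Now label the $k-1$ entries of a bracket by the indices $j\neq i$. Replace
the entry labelled $j$ by an element of $\ker\rho_j$ with the same image
under $\rho_i$. The new bracket has the same image under $\rho_i$ as the old
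one, and it lies in each of the ideals $\ker\rho_j$.
\end{proof}

\begin{corollary}
\label{cor:independence}
For every $\xi\in\fp$ and every $i$, there are an extension
$\tilde\xi\in\fD$ of $\xi$ and an element $D\in\fD$ with
$\rho_i(D)=\rho_i(\tilde\xi)$ and $\rho_j(D)=0$ for $j\neq i$. Moreover,
$\rho_i(D)u_i=\xi u_i-bu_i'$ for some $b\in\U_i$.
\end{corollary}

\begin{proof}
Since $\fp$ is perfect, $\xi$ is a sum of iterated brackets of $k-1$
elements of $\fp$. Extend these elements to $\fD$ and apply the proposition.
We obtain $\rho_i(D)u_i=\xi u_i-\tilde\xi(x_i)u_i'$. If $u_i'\neq0$, this
identity shows that $b=\tilde\xi(x_i)$ lies in $\U_i$. Otherwise take $b=0$.
\end{proof}

\section{From derivations to deformations of abelian relations}
\label{sec:deformations}

We now integrate the derivations of Corollary~\ref{cor:independence}. Let
$\Sigma\subset V^k$ be the Zariski closure of the image of
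$(u_1,\ldots,u_k)$. Every point $(y_i)$ of $\Sigma$ satisfies $\sum y_i=0$.
Near a point where no $\dd x_i$ vanishes we write $u_i=U_i(x_i)$, with $U_i$
a holomorphic function of one variable. In this section we identify
$G_\infty$ with its image in $\GL(V)$.

\begin{theorem}
\label{thm:deformation}
For every $z_0\in B$ outside a countable union of proper analytic subsets,
there are holomorphic germs $\tilde x_i(h,z)$ on
$(G_\infty^k\times B,(1,z_0))$ such that $\tilde x_i(1,z)=x_i(z)$ and
\begin{equation}
\label{eq:deformation}
   \bigl(h_1U_1(\tilde x_1),\ldots,h_kU_k(\tilde x_k)\bigr)\in\Sigma.
\end{equation}
\end{theorem}

\begin{proof}
We first construct a formal solution over $\U$. Let $t=(t_1,\ldots,t_r)$ be
formal variables, and let $\fD$ act on the coefficients of $\U[[t]]$. For
$f\in\U_j$ and a series $\chi\in\U[[t]]$ with constant term $x_j$, set
\[
   f[\chi]=\sum_{m\geq0}\frac{f^{(m)}}{m!}(\chi-x_j)^m.
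\]
The map $f\mapsto f[\chi]$ is a ring homomorphism, and Lemma~\ref{lem:rho}
gives
\begin{equation}
\label{eq:chain}
   D\bigl(f[\chi]\bigr)=(\rho_j(D)f)[\chi]+f'[\chi]\,D\chi.
\end{equation}

Suppose that we have such series $\chi_j$ and matrices $h_j$ over $\C[[t]]$
for which the vectors $y_j=h_ju_j[\chi_j]$ satisfy the equations of
$\Sigma$. For $r=0$ we take $\chi_j=x_j$ and $h_j=1$. Fix an index $i$ and
$\xi\in\fp$, and let $D$ be given by Corollary~\ref{cor:independence}. Then
$\rho_j(D)u_j=\eta_ju_j-b_ju_j'$ with $b_j\in\U_j$, where $\eta_i=\xi$ and
$\eta_j=0$ for $j\neq i$. Introduce a new variable $s$, and define
$\hat\chi_j\in\U[[t,s]]$ recursively in powers of $s$ by
\[
   \partial_s\hat\chi_j=D\hat\chi_j-b_j[\hat\chi_j],
   \qquad
   \hat\chi_j|_{s=0}=\chi_j.
\]
By \eqref{eq:chain}, the vectors $\hat y_j=h_je^{s\eta_j}u_j[\hat\chi_j]$
satisfy $\partial_s\hat y_j=D\hat y_j$. Hence $\hat y_j=e^{sD}y_j$. Since
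$e^{sD}$ is a homomorphism of $\C$-algebras, the $\hat y_j$ again satisfy
the equations of $\Sigma$. Repeat this for every $i$ and every element of a
basis of $\fp$. We obtain a formal solution $(\chi_j)$ of
\eqref{eq:deformation}, in which the variables $t$ are exponential
coordinates of the second kind on $G_\infty^k$.

Next we replace $\U$ by a ring of germs. For the coefficients of the series
$\chi_j-x_j$, condition \eqref{eq:deformation} is a countable system of
polynomial equations. It is defined over a countable subfield $E$ of the
field $\M(B)$ of meromorphic functions on $B$. The coefficients of our
solution generate a countable extension of $E$, which embeds over $E$ in the
algebraic closure of the uncountable field $\M(B)$. So we may assume that
they are algebraic over $\M(B)$. Choose $z_0$ outside the zeros of the
$\dd x_j$, and outside the poles and discriminant loci of the minimal
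polynomials of these coefficients. All these polynomials split over
$\OO_{X,z_0}$, so we obtain a solution with $\chi_j\in\OO_{X,z_0}[[t]]$.

Finally, write $\chi_j=x_j+\sum_at_a(c_{ja}+\phi_{ja})$, where
$c_{ja}\in\C$ and the formal series $\phi_{ja}$ vanish at $(0,z_0)$. Then
\eqref{eq:deformation} is a finite system of analytic equations in
$(t,z,\phi)$ with a formal solution $\phi(t,z)$. By Artin's approximation
theorem \cite{Artin}, such a system also has a convergent solution.
\end{proof}

\section{Sums of orbits}
\label{sec:orbits}

In this section $V$ is any finite-dimensional complex vector space.
Manifolds are connected. We replace them freely by small open subsets, so
that the maps and families of subspaces under consideration have constant
rank. For a submanifold $Y\subset V$, let $\langle Y\rangle$ be the span of
the differences of points of $Y$. This is also the span of the tangent
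spaces of $Y$, and it does not change when $Y$ is shrunk.

\subsection{Contact fibrations}
Let $(Y_i)_{i\in J}$ be a finite family of submanifolds of $V$. Let
$Z\subset\prod Y_i$ be a submanifold which submerses onto each factor and on
which $\sum y_i$ is constant. Set
\[
   c(Z)=\sum_i\dim Y_i-\dim Z,
   \qquad
   P_y=\sum_iT_{y_i}Y_i\subset V\quad(y\in Z).
\]
Since $T_yZ$ lies in the kernel of the sum map, $c(Z)\geq\dim P_y$.

Choose $y^0\in Z$, a linear form $\lambda^0\in P_{y^0}^\perp$, and a
complement $W$ of $P_{y^0}^\perp$ in $V^*$. For $y$ near $y^0$, let
$\lambda(y)$ be the unique element of $P_y^\perp\cap(\lambda^0+W)$. We call
$\lambda$ a \emph{contact fibration}, and denote its generic rank by $m$.
Let $Z'$ be the fibre through a general point $y$, let
$\Gamma_i=\Gamma_i(y)$ be its image in $Y_i$, and let $e_i$ be the
codimension of $\Gamma_i$ in $Y_i$. Regarding $Z'$ as a submanifold of
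$\prod\Gamma_i$, we have
\begin{equation}
\label{eq:count}
   c(Z)=c(Z')+\sum_ie_i-m.
\end{equation}
The function $\lambda(y)|_{Y_i}$ is critical at every point of $\Gamma_i$.
Let $Q_i$ be its Hessian at $y_i$, and let $r_i$ be the rank of $Q_i$. For
$I\subset J$, let $m_I$ be the rank of the map
\[
   T_yZ\longrightarrow\bigoplus_{i\in I}T_{y_i}Y_i/\ker Q_i.
\]

\begin{lemma}
\label{lem:isotropy}
We have $r_i\leq e_i$, and $m\leq m_I+\frac12\sum_{i\notin I}r_i$ for every
$I\subset J$.
\end{lemma}

\begin{proof}
Let $\tau=(\tau_i)\in T_yZ$. Differentiating $\lambda(y)|_{T_{y_i}Y_i}=0$
gives
\[
   (\tau\lambda)|_{T_{y_i}Y_i}=-Q_i(\tau_i,\cdot).
\]
Since $\tau\lambda\in W$, it vanishes if and only if $\tau_i\in\ker Q_i$ for
all $i$. Hence $r_i\leq e_i$, and the image of $T_yZ$ in
$\bigoplus_iT_{y_i}Y_i/\ker Q_i$ has dimension $m$. This image is isotropic
for $\bigoplus Q_i$, because
$\sum Q_i(\tau_i,\sigma_i)=-(\tau\lambda)(\sum\sigma_i)=0$ for
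$\sigma\in T_yZ$. Its intersection with the sum of the factors $i\notin I$
has dimension $m-m_I$, and is isotropic in a nondegenerate quadratic space
of dimension $\sum_{i\notin I}r_i$.
\end{proof}

\begin{lemma}
\label{lem:half}
There is a subset $S\subset J$ such that
\[
   c(Z)\geq\dim\sum_{i\in S}\langle Y_i\rangle+\tfrac12|J\setminus S|.
\]
\end{lemma}

\begin{proof}
We use induction on $\dim Z$. If $P_y$ does not depend on $y$, it contains
every $\langle Y_i\rangle$, and we take $S=J$. Otherwise there is a
nonconstant contact fibration. By \eqref{eq:count} and
Lemma~\ref{lem:isotropy} with $I=\emptyset$, we have
$c(Z)\geq c(Z')+\frac12\sum e_i$. If $S'$ is the subset given by induction
for $Z'$, we take $S=\{i\in S'\mid e_i=0\}$.
\end{proof}

Our aim is to replace the coefficient $\frac12$ by $1$ when the $Y_i$ are
orbits of $\SL_2$. The difficulty comes from the indices with $e_i=r_i=1$.

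\subsection{Moving subspaces}
Let $F$ be a holomorphic subbundle of the trivial bundle with fibre $V$ over
a manifold $\T$. For $t\in\T$ and $\mu\in F_t^\perp$, let
$C(t,\mu)\subset T_t^*\T$ be the space of covectors $\mu(\dd_te)$, where $e$
runs over the local sections of $F$. Such a covector depends only on $e(t)$.
Therefore
\begin{equation}
\label{eq:second-form}
   \dim C(t,\mu)\leq\rank F.
\end{equation}
By a general pair $(t,\mu)$ we mean that $t$ lies in a dense open subset of
$\T$ and $\mu$ lies in a nonempty Zariski open subset of $F_t^\perp$.

\begin{lemma}
\label{lem:moving}
Let $s$ be a holomorphic map from $\T$ to a disc, and let $e$ be a
holomorphic map from this disc to $V$ such that $e\circ s$ is a section of
$F$. Then either every $F_t$ contains all the values of $e$, or
$\dd s\in C(t,\mu)$ for general $(t,\mu)$.
\end{lemma}

\begin{proof}
If all the $e^{(r)}\circ s$ are sections of $F$, the first alternative holds
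by Taylor's formula. Otherwise, for some $r$, the map $e^{(r)}\circ s$ is a
section and $e^{(r+1)}\circ s$ is not. Then $C(t,\mu)$ contains
$\mu(e^{(r+1)}(s(t)))\,\dd s$, and the coefficient is nonzero for general
$(t,\mu)$.
\end{proof}

In the rest of the section, $H=\SL_2(\C)$ acts linearly on $V$, and $\fh$ is
its Lie algebra. A linear representation of $H$ has no orbit of dimension
one. Indeed, the stabilizer would contain a Borel subgroup, and the orbit
would be complete.

\begin{lemma}
\label{lem:divisors}
Suppose that each $Y_i$ is open in an orbit $O_i$ of $H$. Consider a contact
fibration, and let $I$ be a set of indices with $e_i=r_i=1$. Then, for a
general fibre,
\[
   m_I\leq\dim\sum_{i\in I}\langle\Gamma_i\rangle.
\]
\end{lemma}

\begin{proof}
Let $\T$ be a small neighbourhood in $H\times Z$ of a general point of
$\{1\}\times Z$. For $t=(h,y)\in\T$, set
\[
   \lambda_t=\lambda(y)\circ h^{-1},\qquad
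   \Gamma_{i,t}=h\Gamma_i(y),\qquad
   F_t=\sum_{i\in I}\langle\Gamma_{i,t}\rangle.
\]
For $i\in I$, the $\Gamma_{i,t}$ form a holomorphic family of smooth
hypersurfaces of $O_i$, along which $\lambda_t$ is critical with nonzero
Hessian. So, locally on $\T\times O_i$,
\begin{equation}
\label{eq:square}
   \lambda_t(v)=\kappa_i(t)+f_i(t,v)^2,
\end{equation}
where $f_i(t,\cdot)$ is a reduced equation of $\Gamma_{i,t}$. For
$\tau\in T_t\T$, let $\tau f_i$ denote the derivative of $f_i$ along $\tau$,
restricted to $\Gamma_{i,t}$. We claim that, for general $(t,\mu)$ and every
$i\in I$,
\begin{equation}
\label{eq:claim}
   \tau\in C(t,\mu)^\perp\quad\Longrightarrow\quad\tau f_i=0.
\end{equation}
The lemma follows from this claim. Indeed, by \eqref{eq:second-form}, the
vectors $\tau\in T_yZ$ with $\tau f_i=0$ for all $i\in I$ then form a
subspace of codimension at most $\rank F$. For such a $\tau$, differentiating
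$f_i((h,y),hy_i)=0$ shows that $\tau_i$ is tangent to $\Gamma_i(y)$, and so
lies in $\ker Q_i$. Thus $m_I\leq\rank F$.

To prove \eqref{eq:claim}, first note that $\lambda_t$ and all its
derivatives $\tau\lambda_t$ belong to $F_t^\perp$, since by
\eqref{eq:square} they are constant on every $\Gamma_{i,t}$ with $i\in I$.
Now fix $i\in I$ and omit it from the notation. Each $\mu\in F_t^\perp$ is
constant on $\Gamma_t$, so along $\Gamma_t$ we can write
$\dd(\mu|_O)=g_\mu\,\dd_vf$. Consider the finite-dimensional spaces of
functions on $\Gamma_t$
\[
   \mathcal L=\{\tau f\mid\tau\in T_t\T\},
   \qquad
   \mathcal G=\{g_\mu\mid\mu\in F_t^\perp\}.
\]
By \eqref{eq:square}, $g_{\tau\lambda_t}=2\tau f$, and hence
$\mathcal L\subset\mathcal G$. We may assume that $\dim\mathcal L$ is
independent of $t$, and that it is not zero.

Suppose first that $\dim\mathcal L\geq2$. If $v(t)\in\Gamma_t$ depends
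holomorphically on $t$, then $\mu(\tau v)=-(g_\mu\cdot\tau f)(v)$. The
difference of two such maps $v$ is a section of $F$. Hence
$g_\mu\cdot\tau f$ is constant on $\Gamma_t$ whenever
$\tau\in C(t,\mu)^\perp$. The set $\{g\in\mathcal G\mid1\in g\mathcal L\}$
is constructible. If $g_1,g_2\in\mathcal G$ are linearly independent, then
so are the functions $1/(g_1+ag_2)$ for $a\in\C$. This set therefore meets
the line $g_1+\C g_2$ in finitely many points, and it is not Zariski dense.
For general $\mu$, we thus have $g_\mu\neq0$ and $1\notin g_\mu\mathcal L$.
Then $g_\mu\cdot\tau f$ is constant only if $\tau f=0$, which proves
\eqref{eq:claim}.

Suppose now that $\dim\mathcal L=1$. In local coordinates $(\sigma,w)$ on
$O$, write $\Gamma_t$ as a graph $w=\varphi(t,\sigma)$. As $\sigma$ varies,
the covectors $\dd_t\varphi(t,\sigma)$ span a line. After shrinking, some
$s=\varphi(\cdot,\sigma_0)$ is a submersion, and $\varphi$ is a function of
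$s(t)$ and $\sigma$. Thus $\Gamma_t=\Gamma^{s(t)}$ for a one-parameter family
of hypersurfaces $\Gamma^s$ which fills an open subset of $O$. Moreover,
$\tau f=0$ if and only if $\tau s=0$. Apply Lemma~\ref{lem:moving} to the
differences $e(s)$ of two holomorphically varying points of $\Gamma^s$. If
the second alternative occurs for one of them, then \eqref{eq:claim} holds.

Otherwise every $F_t$ contains every $\langle\Gamma^s\rangle$, so that every
$\lambda_t$ is constant on every $\Gamma^s$. Fix $y$. As $h$ varies in an
open set, the forms $\lambda(y)\circ h^{-1}$ span a submodule
$E\subset V^*$. The equivariant map $O\to E^*$ contracts the $\Gamma^s$, and
it is not constant, by \eqref{eq:square}. Its image is an orbit of dimension
one, which is impossible.
\end{proof}

\subsection{The codimension estimate}
Assume from now on that $H$ fixes no nonzero vector of $V$. The submodule
generated by a vector $v$ is then $\langle Hv\rangle$, since its quotient by
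$\langle Hv\rangle$ is a trivial module.

\begin{proposition}
\label{prop:orbits}
Let $(v_i)_{i\in J}$ be a finite family in $V$. For $S\subset J$, let $V_S$
be the submodule generated by the $v_i$ with $i\in S$. Let $Z\subset H^J$ be
a submanifold on which $\sum h_iv_i$ is constant. Then there are
$S\subset J$ and $h\in Z$ such that
\[
   V_S\subset\sum_{i\in J}\fh\,h_iv_i
   \qquad\text{and}\qquad
   \codim Z\geq\dim V_S+|J\setminus S|.
\]
\end{proposition}

\begin{proof}
We use induction on $|J|$. Set $P_h=\sum\fh\,h_iv_i$, and shrink $Z$ so that
$\dim P_h$ is constant. Let $N$ be the largest submodule contained in all
the $P_h$, and let $J_0=\{i\mid v_i\notin N\}$. If $J_0$ is empty, then
$P_h=V_J$, and we take $S=J$.

Suppose that $J_0$ is not empty. It is enough to prove that the image $Z_0$
of $Z$ in $H^{J_0}$ has codimension at least $|J_0|$. The proposition then
follows by applying the induction hypothesis to a fibre of $Z\to Z_0$, which
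is a submanifold of $H^{J\setminus J_0}$.

From now on all indices lie in $J_0$. If $Z_0$ does not dominate some factor
$H$, the argument below does not apply directly. In that case, however, the
image of $Z$ in this single factor has codimension at least one, and we
conclude by induction in the same way. So we assume that $Z_0$ dominates
every factor. Let $\bar Z$ be its image in the product of the orbits of the
$v_i$ in $V/N$. The sum of the coordinates is constant on $\bar Z$, the
tangent spaces of the orbits span $P_h/N$, and $\codim Z_0\geq c(\bar Z)$.

For general $h$, the space $P_h$ contains none of the $\langle Hv_i\rangle$.
Hence $\bar Z$ has a contact fibration whose values are nonconstant on each
of the orbits, so that $e_i\geq1$ for all $i$. Take a fibre $Z'$ for which
Lemma~\ref{lem:divisors} holds for every set $I$ to which it applies.
Lemma~\ref{lem:half} gives $S'\subset J_0$ with
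\[
   c(Z')\geq\dim\sum_{i\in S'}\langle\Gamma_i\rangle
   +\tfrac12|J_0\setminus S'|.
\]
Let $I=\{i\in S'\mid e_i=r_i=1\}$. By Lemma~\ref{lem:divisors},
$c(Z')\geq m_I+\frac12|J_0\setminus S'|$. Combining this with
\eqref{eq:count} and Lemma~\ref{lem:isotropy}, we obtain
\[
   c(\bar Z)\geq|I|+\sum_{i\notin I}\bigl(e_i-\tfrac12r_i\bigr)
   +\tfrac12|J_0\setminus S'|.
\]
Since $r_i\leq e_i$, we have $e_i-\frac12r_i\geq1$ unless $e_i=r_i=1$. An
index outside $I$ with $e_i=r_i=1$ lies outside $S'$, and contributes
$\frac12$ to each of the last two terms. Therefore $c(\bar Z)\geq|J_0|$.
\end{proof}

We now let the vectors $v_i$ move along curves.

\begin{theorem}
\label{thm:curves}
Let $U_1,\ldots,U_k$ be holomorphic maps from discs to $V$. Let
$\tilde x_i(h,z)$ be holomorphic maps from a domain of $H^k\times\C^n$ to
these discs, with $\dd_z\tilde x_i\wedge\dd_z\tilde x_j\neq0$ for $i\neq j$.
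Suppose that the vectors $y_i=h_iU_i(\tilde x_i)$ have sum zero. Then, at a
general point, $P=\sum_i\fh\,y_i$ contains all the values of all the $U_i$.
\end{theorem}

\begin{proof}
Shrink the domain so that $P$ has constant rank, and divide $V$ by the
largest submodule contained in all the fibres of $P$. No nonzero submodule
is now contained in all the fibres. We must show that
$J=\{i\mid U_i\not\equiv0\}$ is empty.

Suppose that it is not. Since $\sum y_i=0$, we have $|J|\geq2$. Let
$Z\subset H^J\times\C^J$ be the image of $(h_i,\tilde x_i)_{i\in J}$, so that
$\dim Z\geq3|J|+2$. Denote by $t_i$ the coordinates of $\C^J$. For
$S\subset J$, let $q_S$ be the rank of the map $(t_i)_{i\in S}$ on $Z$, and
let $V_S$ be the submodule generated by the $U_i(t_i)$ with $i\in S$. After
shrinking, all the $V_S$ and $V_S+P$ are vector bundles on $Z$.

A fibre of $Z\to\C^J$ has codimension at most $q_J-2$ in $H^J$. Applied to
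this fibre, Proposition~\ref{prop:orbits} gives a subset $S$ such that
$V_S\subset P$ at one point, hence at every point, and
\[
   q_J-2\geq\rank V_S+|J\setminus S|.
\]
Since $q_J\leq q_S+|J\setminus S|$, we deduce that $q_S\geq\rank V_S+2$.

On the other hand, let $i\in S$. The fibres of $V_S$ cannot all contain
every value of $U_i$, because these values generate a nonzero submodule. By
Lemma~\ref{lem:moving}, applied to $F=V_S$ over $Z$, the covectors $\dd t_i$
with $i\in S$ lie in $C(\,\cdot\,,\mu)$ at a general point and for general
$\mu$. Then \eqref{eq:second-form} gives $q_S\leq\rank V_S$, a
contradiction.
\end{proof}

\section{The structure of non-Liouvillian relations}
\label{sec:structure}

We return to the web $\W$ and to the space $V=\Sol^*$.

\begin{proposition}
\label{prop:span}
For general $z\in B$, we have $\sum_i\fp\,u_i(z)=\fp V$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:perfect}, $\fp$ is spanned by finitely many subalgebras
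$\fh\simeq\fsl_2$. It suffices to prove that $\sum_i\fh\,u_i(z)=\fh V$ for
each of them. The action of $\fh$ integrates to an action of $H=\SL_2(\C)$,
and $V=V^H\oplus\fh V$. Pull back the functions $\tilde x_i$ of
Theorem~\ref{thm:deformation} to $H^k\times B$, and project the $U_i$ to
$\fh V$. The projected values span $\fh V$. Theorem~\ref{thm:curves}
therefore gives a point $(y_i)\in\Sigma$ with $\sum_i\fh\,y_i=\fh V$. This
is a Zariski open condition on $\Sigma$, so it holds at $(u_i(z))$ for
general $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The set of points $z_0$ at which the required web exists is open. To show
that it is dense, take $z_0$ satisfying both Theorem~\ref{thm:deformation}
and Proposition~\ref{prop:span}. Since $\sum h_iU_i(\tilde x_i)=0$, the map
\[
   w(h,z)=\sum_iU_i(\tilde x_i)=\sum_i(1-h_i)U_i(\tilde x_i)
\]
takes values in $\fp V$ and vanishes for $h=1$. Its derivative with respect
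to $h$ at $(1,z_0)$ is $(\xi_i)\mapsto-\sum\xi_iu_i(z_0)$, which maps onto
$\fp V$. By \eqref{eq:defect}, we can restrict $h$ to a $\delta$-dimensional
submanifold through $1$ so that $(z,w)$ becomes a local isomorphism onto
$X\times\fp V\simeq X\times\C^\delta$.

Let $\widetilde\F_i$ be the foliation defined by $\tilde x_i$ on this germ.
These foliations induce the $\F_i$ on $\{w=0\}$, so they form a smooth web.
For $\lambda\in\Sol=V^*$ we have
$\tilde\lambda_i=\langle\lambda,U_i(\tilde x_i)\rangle$, and hence
\begin{equation}
\label{eq:linear-form}
   \tilde\lambda_1+\cdots+\tilde\lambda_k=\langle\lambda,w\rangle.
\end{equation}
This linear form is zero exactly when $\lambda$ annihilates $\fp V$, that
is, when $\lambda$ is Liouvillian.

Finally, if every $\dd\lambda_i$ vanishes at $z_0$, then every
$\dd\tilde\lambda_i$ vanishes at $(z_0,0)$. The linear form
\eqref{eq:linear-form} is then zero.
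\end{proof}

\begin{corollary}
\label{cor:rank}
Let $s\geq2$ be the dimension of the span of the conormals of $\W$ at a
general point. Then $\delta\neq1$, $\delta\leq k-s$, and
\[
   \rank(\W)\leq\delta+\binom{k-s-\delta+1}{2}.
\]
\end{corollary}

\begin{proof}
If $\delta\neq0$, then $\fs\neq0$. So $\Sol^+$ has dimension at least two,
and it contains no nonzero Liouvillian relation. Thus $\delta\geq2$.

Let $\widetilde\W$ be the web of Theorem~\ref{thm:structure}. By
\eqref{eq:linear-form}, the span of its conormals contains the conormal
space of $X\times\{0\}$. This span therefore has dimension $s+\delta$, and
$s+\delta\leq k$. The Liouvillian abelian relations of $\W$ extend to
abelian relations of $\widetilde\W$, so that
$\rank(\W)\leq\delta+\rank(\widetilde\W)$.

Filtering the abelian relations by their order of vanishing gives the
classical bound
\[
   \rank(\widetilde\W)\leq\sum_{j\geq1}(k-\ell_j),
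\]
where $\ell_j$ is the dimension of the span of the $j$-th powers of the
conormals \cite[Chapter~2]{PP}. The sequence $\ell_j$ is the Hilbert
function of $k$ distinct points of a projective space, so it increases
strictly until it reaches $k$. Since $\ell_1=s+\delta$, the sum is at most
$\binom{k-s-\delta+1}{2}$.
\end{proof}

We say that a relation is \emph{supported on} a set of indices $I$ if its
other components are zero.

\begin{corollary}
\label{cor:support}
If a nonzero subspace $E\subset\Sol^+$ is supported on $I$, then
$\dim E\leq|I|-2$.
\end{corollary}

\begin{proof}
No nonzero element of $E$ is Liouvillian. Apply Corollary~\ref{cor:rank} to
the subweb formed by the $\F_i$ with $i\in I$.
\end{proof}

\section{The transcendence degree of the field of definition}
\label{sec:trdeg}

Let $\pi_i:\fg\to\fg_i$ be the quotient of $\fg$ which acts faithfully on
the $i$-th components of the relations. The map $(\pi_i)$ embeds $\fg$ in
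$\bigoplus\fg_i$. We consider the $\fs$-module
\[
   M=\Bigl(\bigoplus_i\fg_i^+\Bigr)\Big/\fg^+ .
\]
It records motions of the individual curves which do not come from the
Galois group. Such motions must act nontrivially on $K$.

\begin{proposition}
\label{prop:filtration}
Let $\C(X)=K_0\subset K_1\subset\cdots\subset K_m=K$ be differential fields.
There are submodules $M=M_0\supset M_1\supset\cdots\supset M_m=0$ with
\[
   \dim M_{j-1}/M_j\leq\trdeg(K_j/K_{j-1}).
\]
\end{proposition}

\begin{proof}
We omit the indices for which $u_i$ is constant, since then $\fg_i=0$. For
the others, we choose $x_i$ among the components of the relations. Let
$E_i\subset\U_i$ be the field generated over $\C$ by the coordinates of
$u_i,u_i',u_i'',\ldots$. If $\tilde\xi\in\fD$ extends $\xi\in\fg$, then
\[
   \rho_i(\tilde\xi)u_i=\xi u_i-\xi(x_i)u_i'.
\]
So $\rho_i(\tilde\xi)$ preserves $E_i$, and its restriction depends only on
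$\pi_i(\xi)$. This defines a homomorphism $\fg_i\to\Der_\C(E_i)$, whose
image we denote by $\bar\fg_i$.

The elements of its kernel are linear vector fields tangent to the curve
$u_i(B)$, and they are determined by their restrictions to this curve. By
Lie's theorem, a finite-dimensional Lie algebra of germs of vector fields in
one variable embeds in $\fsl_2$. The kernel is not $\fsl_2$ itself, because
$\SL_2$ has no linear orbit of dimension one. So it has dimension at most
one, or it is the nonabelian algebra of dimension two, whose derived algebra
is a line. In either case $\fs$ acts trivially on it. Hence
$\bar\fg_i^+=\fg_i^+$.

Let $\fD_j$ be the Lie algebra of those $D\in\fD$ which vanish on $K_j$ and
satisfy $\rho_i(D)|_{E_i}\in\bar\fg_i$ for all $i$. Let $N_j$ be its image
in $\bigoplus\bar\fg_i$. By Remark~\ref{rmk:restriction}, $N_m$ is the image
of $\fg$. Each $N_j$ is a subalgebra containing $N_m$, hence an
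$\fs$-module. The derivations of Corollary~\ref{cor:independence} can be
modified by elements of $\Theta$ so as to vanish on $\C(X)$. Since
$\fg^+\subset\fp$, this shows that $N_0^+=\bigoplus\fg_i^+$. We set
$M_j=N_j^+/\fg^+$.

By restriction, $\fD_{j-1}/\fD_j$ embeds in the space of
$K_{j-1}$-derivations $K_j\to\U$ which commute with the
$\partial/\partial z_a$. Such derivations are linearly independent over $\U$
as soon as they are so over $\C$. Indeed, differentiating a shortest
relation with one coefficient equal to $1$ shows that all its coefficients
are constant. Therefore
$\dim M_{j-1}/M_j\leq\dim\fD_{j-1}/\fD_j\leq\trdeg(K_j/K_{j-1})$.
\end{proof}

\begin{proposition}
\label{prop:size}
If $\delta\neq0$, then $M$ has at least three simple factors of dimension at
least $3$, counted with multiplicity, and $\dim M\geq3\delta+3$.
\end{proposition}

\begin{proof}
Since $\fg_i^+=\pi_i(\fs)\oplus\pi_i(\fr^+)$, we have $M=M'\oplus M''$, where
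\[
   M'=\Bigl(\bigoplus_i\pi_i(\fs)\Bigr)\Big/\fs,
   \qquad
   M''=\Bigl(\bigoplus_i\pi_i(\fr^+)\Bigr)\Big/\fr^+.
\]
Let $\fs_\alpha$ be the simple ideals of $\fs$. There is at least one,
because $\delta\neq0$. Set $I_\alpha=\{i\mid\pi_i(\fs_\alpha)\neq0\}$. The
module $\fs_\alpha$ occurs in $M'$ with multiplicity $|I_\alpha|-1$. The
space $\fs_\alpha\Sol$ has dimension at least two and is supported on
$I_\alpha$. So Corollary~\ref{cor:support} gives
\[
   |I_\alpha|-1\geq\dim(\fs_\alpha\Sol)+1\geq3.
\]
This proves the first assertion. Since $\Sol^+=\sum_\alpha\fs_\alpha\Sol$,
it also gives
\begin{equation}
\label{eq:levi-part}
   \dim M'\geq3\dim\Sol^++3.
\end{equation}

To estimate $M''$, decompose $\fr^+=\fm_1\oplus\cdots\oplus\fm_q$ into simple
modules, in such a way that the partial sums refine the increasing
filtration $\fr^+\cap\bigcap_{l>i}\ker\pi_l$, $0\leq i\leq k$. Set
\[
   J_j=\{i\mid\pi_i(\fm_j)\not\subset\pi_i(\fm_1+\cdots+\fm_{j-1})\}.
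\]
If $\fm_j$ is added at the $i$-th step of the filtration, then $i\in J_j$.
So $J_j$ is not empty. Since the $\fm_j$ are simple,
\[
   \dim M''=\sum_j(|J_j|-1)\dim\fm_j.
\]
Let $R_j\subset\Sol^0$ be the subspace annihilated by $\fm_1,\ldots,\fm_j$,
and let $d_j=\dim R_{j-1}/R_j$. By Lemmas~\ref{lem:criterion}
and~\ref{lem:perfect}, $R_q$ is the space of Liouvillian relations. Thus
$\delta=\dim\Sol^++\sum d_j$.

The action of $\fm_j$ defines a morphism of $\fs$-modules
$\fm_j\otimes(R_{j-1}/R_j)\to\Sol^+$. By Schur's lemma, its kernel is the
tensor product of $\fm_j$ with a subspace, and this subspace is zero by the
definition of $R_j$. Its image is supported on $J_j$. By
Corollary~\ref{cor:support}, $|J_j|-1\geq d_j\dim\fm_j$, an inequality which
also holds when $d_j=0$. As $\dim\fm_j\geq2$, we obtain
$\dim M''\geq4\sum d_j$. Together with \eqref{eq:levi-part}, this gives
$\dim M\geq3\delta+3$.
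\end{proof}

\section{Proof of the main theorems}
\label{sec:proof}

It remains to construct the extremal webs. We apply the tautological
construction of the introduction to solutions of the Airy equation
$a''=ta$, whose Galois group over $\C(t)$ is $\SL_2(\C)$; see
\cite{Kaplansky,vdPS}.

\begin{proposition}
\label{prop:examples}
Let $2\leq\delta\leq k-2$. There are a differential field $K\subset\M$ with
$\trdeg(K/\C(X))\leq3\delta+3$ and a smooth $k$-web defined over $K$ which
has defect at least $\delta$ and at least $\binom{k-\delta-1}{2}$ linearly
independent Liouvillian abelian relations.
\end{proposition}

\begin{proof}
Set $\nu=\delta+2$ and $E=\Sym^{\delta-1}\C^2$, so that $\dim E=\delta$. For
$1\leq i\leq\nu$, let $g_i(t)$ be an $\SL_2(\C)$-valued solution of
\[
   g'=g\,\alpha(t),
   \qquad
   \alpha(t)=\begin{pmatrix}0&t\\1&0\end{pmatrix}.
\]
Its columns are $a_i$ and $a_i'$, where $a_i''=ta_i$. Choose the vectors
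$a_i(0)$ pairwise nonproportional. Then any $\delta$ of the vectors
$a_i(0)^{\delta-1}$ form a basis of $E$, and there are nonzero constants
$c_i$ with $\sum c_ia_i(0)^{\delta-1}=0$. After adding to each $a_i'(0)$ a
large multiple of $a_i(0)$, any $\delta$ of the vectors
$a_i(0)^{\delta-2}a_i'(0)$ also form a basis of $E$.

Set $x_1=z_1$ and $x_2=z_2$. By the implicit function theorem, the equation
\begin{equation}
\label{eq:airy}
   \sum_{i=1}^{\nu}c_i\,a_i(x_i)^{\delta-1}=0
\end{equation}
defines germs $x_3,\ldots,x_\nu$, functions of $z_1,z_2$ vanishing at $x$.
Any two of $\dd x_1,\ldots,\dd x_\nu$ are independent at $x$. Let $\W$ be
the web defined by $x_1,\ldots,x_\nu$ and by $k-\nu$ general linear forms in
$z_1,z_2$. It has a subweb defined by $k-\delta$ linear forms in two
variables. The linear relations among their powers give
$\binom{k-\delta-1}{2}$ independent polynomial abelian relations.

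From now on we write $g_i$ for $g_i(x_i)$. Let $K$ be generated over $\C(X)$
by the $x_i$ and by the entries of the matrices $\gamma_i=g_1^{-1}g_i$.
Differentiating \eqref{eq:airy} and applying $g_1^{-1}$, we see that the
$\dd x_i$ have coefficients in $K$. Moreover,
\[
   \dd\gamma_i=\gamma_i\,\alpha(x_i)\,\dd x_i-\alpha(x_1)\,\gamma_i\,\dd x_1.
\]
Thus $K$ is a differential field, and $\W$ is defined over $K$.

Let $\varepsilon$ be the first basis vector of $\C^2$. By \eqref{eq:airy},
the map $(\gamma_2,\ldots,\gamma_\nu)$ takes values in the subvariety of
$\SL_2^{\delta+1}$ defined by $\sum c_i(\gamma_i\varepsilon)^{\delta-1}=0$,
where $\gamma_1=1$. This subvariety is smooth of codimension $\delta$ at the
image of $x$. Indeed, rescaling the vectors $\gamma_i\varepsilon$ with
$i\geq2$ moves the sum in all the directions of $E$. Hence
\[
   \trdeg(K/\C(X))\leq\delta+\bigl(3(\delta+1)-\delta\bigr)=3\delta+3.
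\]

The extension $K(g_1)/K$ is Picard--Vessiot, with group contained in
$\SL_2(\C)$. We show that the group is all of $\SL_2(\C)$. For
$\xi\in\fsl_2$, the rule $g_i\mapsto\xi g_i$ defines a Galois derivation of
$\C(x_i,g_i)$ over $\C(x_i)$. It extends to an element of $\fD$, by
Lemma~\ref{lem:extension} applied to coordinates with $w_1=x_i$. Since
$\fsl_2$ is perfect, the extension can be chosen to be a sum of iterated
brackets of $k-1$ elements. Applying Proposition~\ref{prop:independence} for
each $i\leq\nu$ and adding, we obtain $D\in\fD$ with
\[
   Dg_i=\xi g_i+D(x_i)\,g_i'\qquad(1\leq i\leq\nu).
\]
After subtracting an element of $\Theta$, we may assume that $D$ vanishes on
$\C(X)$. Applying $D$ to \eqref{eq:airy} then gives
\[
   \sum_{i=3}^{\nu}c_i\,D(x_i)\,a_i^{\delta-2}a_i'=0.
\]
Hence $D(x_i)=0$ and $Dg_i=\xi g_i$ for all $i$. So $D$ vanishes on $K$, and
$\xi$ belongs to the Galois algebra of $K(g_1)/K$, as required.

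Applying linear forms on $E$ to \eqref{eq:airy}, we obtain a space of
functional abelian relations over $K(g_1)$ which is isomorphic to $E^*$ as
an $\SL_2$-module. It has no nonzero invariant element. By
Lemma~\ref{lem:criterion}, none of its nonzero elements is Liouvillian over
$K$. So the defect is at least $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
The bounds on $\delta$ and on the rank follow from Corollary~\ref{cor:rank},
since $s\geq2$. Propositions~\ref{prop:filtration} and~\ref{prop:size} give
\[
   \trdeg(K/\C(X))\geq\dim M\geq3\delta+3.
\]
For the web of Proposition~\ref{prop:examples}, this inequality shows that
the defect is exactly $\delta$ and the transcendence degree exactly
$3\delta+3$. Its rank is then at least $\delta+\binom{k-\delta-1}{2}$, so
equality holds in the rank bound as well.
\end{proof}

We finish with a slightly more general form of the first assertion of
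Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:tower}
Let $\C(X)=K_0\subset\cdots\subset K_m=K$ be differential fields such that
\[
   \sum_{j=1}^m\Bigl\lfloor\tfrac13\trdeg(K_j/K_{j-1})\Bigr\rfloor\leq2.
\]
Then every abelian relation of a smooth web defined over $K$ is Liouvillian
over $K$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:filtration}, the module $M$ has at most two simple
factors of dimension at least $3$. By Proposition~\ref{prop:size}, the
defect is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each step of a Liouvillian tower has transcendence degree at most one, and
$\lfloor8/3\rfloor=2$. So the first assertion follows from
Theorem~\ref{thm:tower}. The second is the case $\delta=2$ of
Theorem~\ref{thm:bounds}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Artin}
M.~Artin, \emph{On the solutions of analytic equations},
Invent. Math. \textbf{5} (1968), 277--291.

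\bibitem{Ax}
J.~Ax, \emph{On Schanuel's conjectures},
Ann. of Math. (2) \textbf{93} (1971), 252--268.

\bibitem{BB}
W.~Blaschke and G.~Bol, \emph{Geometrie der Gewebe}, Springer, Berlin, 1938.

\bibitem{BCFN}
D.~Bl\'azquez-Sanz, G.~Casale, J.~Freitag, and J.~Nagloo,
\emph{A differential approach to Ax--Schanuel, I}, arXiv:2102.03384.

\bibitem{CC}
L.~Chiantini and C.~Ciliberto, \emph{On the dimension of secant varieties},
J. Eur. Math. Soc. \textbf{12} (2010), 1267--1291.

\bibitem{FP}
G.~Fazoli and J.~V.~Pereira, \emph{Abelian relations are Liouvillian},
arXiv:2609.21007.

\bibitem{Henaut}
A.~H\'enaut, \emph{On planar web geometry through abelian relations and
connections}, Ann. of Math. (2) \textbf{159} (2004), 425--445.

\bibitem{Kaplansky}
I.~Kaplansky, \emph{An introduction to differential algebra},
Hermann, Paris, 1957.

\bibitem{Kolchin68}
E.~R.~Kolchin, \emph{Algebraic groups and algebraic dependence},
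Amer. J. Math. \textbf{90} (1968), 1151--1164.

\bibitem{Kolchin73}
E.~R.~Kolchin, \emph{Differential algebra and algebraic groups},
Academic Press, New York, 1973.

\bibitem{Kolchin74}
E.~R.~Kolchin, \emph{Constrained extensions of differential fields},
Adv. Math. \textbf{12} (1974), 141--170.

\bibitem{Kolchin85}
E.~R.~Kolchin, \emph{Differential algebraic groups},
Academic Press, Orlando, 1985.

\bibitem{Malgrange}
B.~Malgrange, \emph{Le groupo\"ide de Galois d'un feuilletage},
in: Essays on geometry and related topics, Monogr. Enseign. Math.
\textbf{38}, 2001, 465--501.

\bibitem{MPP}
D.~Mar\'in, J.~V.~Pereira, and L.~Pirio,
\emph{On planar webs with infinitesimal automorphisms},
in: Inspired by S.~S.~Chern, Nankai Tracts Math. \textbf{11},
World Scientific, 2006, 351--364; arXiv:math/0605066.

\bibitem{McGrail}
T.~McGrail, \emph{The model theory of differential fields with finitely many
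commuting derivations}, J. Symbolic Logic \textbf{65} (2000), 885--913.

\bibitem{PP}
J.~V.~Pereira and L.~Pirio, \emph{An invitation to web geometry},
IMPA Monographs \textbf{2}, Springer, 2015.

\bibitem{vdPS}
M.~van der Put and M.~F.~Singer,
\emph{Galois theory of linear differential equations},
Grundlehren Math. Wiss. \textbf{328}, Springer, 2003.

\bibitem{Ribet}
K.~A.~Ribet, \emph{Galois action on division points of Abelian varieties
with real multiplications}, Amer. J. Math. \textbf{98} (1976), 751--804.

\end{thebibliography}

\end{document}
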